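\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\title{The Worst-Case Synchronization Time of Automata under Random Input}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Formal languages and automata theory}
\keywords{synchronizing automata, random input, random maps, coalescence, consensus}
\hideLIPIcs
\nolinenumbers

\usepackage{tikz}
\usepackage{mathtools}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\edim}{edim}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to an absolute constant factor, how long a random input can take to reset a finite automaton. Every synchronizing automaton with $n$ states and $k\ge2$ letters is reset by uniformly random letters after $O(k^{n-1})$ steps in expectation, and some strongly connected automata need at least $k^{n-1}$ steps. The standard argument through pairs of states gives only $k^{O(n^2)}$. Our bound is a special case of a theorem on compositions of independent random maps. We apply this theorem to universal reset words and to consensus under randomly switching stochastic matrices.

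The proof cuts the input into a past, which determines a set of occupied states, and a future, which determines a partition of the states. A linear-algebraic step finds a short word whose insertion at the cut merges two occupied states. A weight step accelerates such single merges until a constant fraction of the occupied states has disappeared. The losses of both steps are governed by an \emph{effective dimension} of the random partition, and a large effective dimension makes the inserted word short enough to pay for them.
\end{abstract}

\section{Introduction}

Synchronizing automata are automata that can forget their state: some input word, called a \emph{reset word}, takes all states to one and the same state~\cite{Cerny,Volkov}. They model recovery from errors in areas such as variable-length coding, the testing of reactive systems, and exact sampling. A basic question is how long this recovery can take.

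For an input that is chosen by a controller, this is the \v{C}ern\'y problem. An automaton with $n$ states is conjectured to have a reset word of length at most $(n-1)^2$, and cubic upper bounds are classical (cf.~\cite{Szykula}). For an input that is produced by a stochastic environment, the known bounds are much further apart. Gusev~\cite{Gusev} studied the expected number of random letters read until the automaton is reset, and showed that it can be exponential in $n$. In the other direction, any two states are merged by a word of length at most $\binom n2$. Waiting for these words gives, for $k$ equally likely letters, the bound $k^{\binom n2}$ up to a polynomial factor. The length $\binom n2$ is attained by \v{C}ern\'y's automata. To our knowledge, it has remained open where the worst case lies between the exponents $n$ and $n^2/2$.

Consider an automaton with states $1,\dots,n$. The letter $a$ moves every state one step towards $n$. Every other letter sends $n$ to $1$ and all remaining states to $n$. This automaton is reset exactly when it has read $n-1$ consecutive letters $a$, which takes at least $k^{n-1}$ steps on average. Intuitively, it is a combination lock with one state per digit. A pair of states ranges over $\binom n2$ values, so one might expect that a better construction hides a lock with quadratically many digits in the pairs.

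In this paper, we show that this is impossible. There is an absolute constant $C$ such that, for all $n,k\ge2$ and every synchronizing automaton with $n$ states and $k$ letters,
\begin{equation}\label{eq:main}
  \EE\bigl[\text{number of uniformly random letters read until reset}\bigr]\ \le\ C\,k^{n-1}.
\end{equation}
The lock above is therefore extremal up to the factor $C$, which depends on neither $n$ nor $k$.

Bound~\eqref{eq:main} needs neither uniform letters nor a reset word. We prove it for compositions of independent random maps on $n$ points. The number $k$ is replaced by $1/\rho$, where $\rho$ bounds from below the positive transition probabilities of pairs of points, and the reset is replaced by the time at which the image has its smallest possible size. As a consequence, a single word of length $O(k^n n\log n)$ resets all synchronizing automata with $n$ states and $k$ letters, where $k^{n-1}$ letters are necessary. A second consequence is a single-exponential bound on the time to consensus for random products of stochastic matrices.

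The proof rests on conditioning at a cut of the input. The past determines the set $I$ of occupied states, and the future determines which states will be merged. If the future has at most $|I|$ classes and merges nothing in $I$, then $I$ meets each class exactly once. This is a \emph{linear} condition on $I$, so it can be broken by inserting a word of length less than $n$ at the cut. This gives one merge, at the price of a polynomial factor in the time. The main work is to avoid paying this price $n$ times, and in the end to avoid paying it at all.

The rest of the paper has the following structure:
\begin{itemize}
  \item Section~2 fixes the model and proves two estimates on hitting times.
  \item Section~3 states the main theorem, shows that it is tight, and shows that it fails for couplings that are defined only on pairs.
  \item Section~4 derives the applications and discusses earlier work.
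  \item Sections~5 and~6 present the linear step and the weight step, and combine them into the proof of the main theorem.
  \item Section~7 contains closing remarks.
\end{itemize}

\section{Preliminaries}

We first describe maps by matrices, then define random maps, and finally bound two kinds of hitting times. Beyond elementary facts about finite Markov chains~\cite{LevinPeres}, the proofs are self-contained.

\subsection{Notations}

Fix a set $Q$ of $n\ge2$ \emph{states}. Maps $g\colon Q\to Q$ act on the right, so $qg$ is the image of $q$, and $gh$ applies $g$ first. The \emph{rank} of $g$ is $\rk g=|Qg|$. The \emph{classes} of $g$ are the non-empty preimages of single states. Every class of $gh$ is a union of classes of $g$, and the rank of a product is at most the rank of each factor.

Let $M_g$ be the $0/1$ matrix with $M_g(q,q')=1$ iff $qg=q'$. For $I\subseteq Q$, let $\one_I$ be the characteristic row vector of $I$. The entry of $\one_IM_g$ at $q$ counts the states of $I$ that $g$ sends to $q$. Hence $g$ is injective on $I$ iff $\one_IM_g$ is a $0/1$ vector, and
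\begin{equation}\label{eq:transversal}
  \text{if $g$ is injective on $I$ and $\rk g\le|I|$, then }\ \one_IM_g=\one_{Qg}.
\end{equation}
We write $K(g)\subseteq\RR^Q$ for the column space of $M_g$, that is, for the functions that are constant on the classes of $g$. Then $\dim K(g)=\rk g$ and $K(gh)\subseteq K(g)$.

\subsection{Random maps}

Let $\mu$ be a probability distribution on the maps $Q\to Q$. A \emph{letter} is a map in the support of $\mu$. A \emph{word} $x$ is a finite sequence of letters, $|x|$ is its length, and we identify $x$ with the product of its letters. Let $f_1,f_2,\dots$ be independent with distribution $\mu$, and let $F_t=f_1\cdots f_t$, with $F_0$ the identity.

\begin{definition}
Let $0<\rho\le\frac12$. The distribution $\mu$ is \emph{$\rho$-granular} if, for all $p,q,p',q'\in Q$, the probability $\PP(pf_1=p'\text{ and }qf_1=q')$ is either $0$ or at least $\rho$.
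\end{definition}

\begin{note}
If every letter has probability at least $\rho$, then $\mu$ is $\rho$-granular. The converse fails, since individual letters may be much rarer than transitions of pairs.
\end{note}

Throughout the paper, $\mu$ is $\rho$-granular. Let $r_*$ be the least rank of a word. For $r\ge1$, define
$$T_r=\min\{t\ge0\mid \rk F_t\le r\},\qquad \tau(r)=\EE\,T_r .$$
Thus $\tau(r)=\infty$ for $r<r_*$. Splitting the input into independent blocks of length $t$ gives
\begin{equation}\label{eq:repeat}
  \PP(\rk F_t\le r)\ge\tfrac12\quad\Longrightarrow\quad
  \PP(T_r>jt)\le2^{-j}\ \text{ for all integers } j\ge0,\quad\text{and}\quad \tau(r)\le2t .
\end{equation}

For each state $q$, the sequence $(qF_t)_{t\ge0}$ is a Markov chain on $Q$, the \emph{one-point chain}. Its positive transition probabilities are at least $\rho$. We call $\mu$ \emph{irreducible} if this chain is irreducible. In that case, $w$ denotes its stationary distribution, and $w(B)$ is the \emph{weight} of a set $B\subseteq Q$.

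\subsection{Hitting times}

The first estimate is the usual bound on the waiting time for a run of successes.

\begin{lemma}\label{lem:ladder}
Let $(Y_t)_{t\ge0}$ be a process with values in $\{0,\dots,m\}$, adapted to a filtration $(\mathcal F_t)$. Suppose that $\PP(Y_{t+1}<Y_t\mid\mathcal F_t)\ge\rho$ whenever $Y_t>0$. Then the first time $\sigma$ with $Y_\sigma=0$ satisfies $\EE\,\sigma\le2\rho^{-m}$.
\end{lemma}

\begin{proof}
Let $\varphi(y)=\sum_{i=m-y+1}^{m}\rho^{-i}$. This function is increasing and $\varphi(0)=0$. If $Y_t=y>0$, then
$$\EE[\varphi(Y_{t+1})\mid\mathcal F_t]\le\rho\,\varphi(y-1)+(1-\rho)\,\varphi(m)=\varphi(y)-1 .$$
Hence $\EE\,\sigma\le\varphi(m)\le2\rho^{-m}$, where the last inequality uses $\rho\le\frac12$.
\end{proof}

The second estimate says that, after averaging over time, a single state forgets its origin much faster than in time $\rho^{-(n-1)}$. Put
$$H=2n\,\rho^{-\lfloor n/2\rfloor}.$$

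\begin{lemma}\label{lem:mixing}
Let $\mu$ be irreducible, and let $U$ be uniform on $\{0,\dots,\Delta-1\}$ and independent of the maps. Then, for every $p\in Q$ and $B\subseteq Q$,
$$\bigl|\PP(pF_U\in B)-w(B)\bigr|\le\frac{2H}{\Delta}.$$
\end{lemma}

\begin{proof}
Let $(X_t)$ be the one-point chain, $P$ its transition matrix, and $z$ a state of maximal weight. Write $\sigma_z$ for the first time $t\ge0$ with $X_t=z$.

\textbf{Hitting the heaviest state.}
Fix $q\ne z$. Let $\varepsilon$ be the probability that the chain started in $q$ visits $z$ before it returns to $q$. Define $\varepsilon'$ in the same way with $q$ and $z$ exchanged. The chain watched only on $\{q,z\}$ has a stationary distribution proportional to $w$. So $w(q)\varepsilon=w(z)\varepsilon'$, and hence $\varepsilon\ge\varepsilon'$.

Let $Z$ be the set of states from which $z$ is hit before $q$ with probability at least $\frac12$. Then $z\in Z$ and $q\notin Z$. A shortest path from $q$ to $Z$ has at most $n-|Z|$ edges and does not return to $q$, so $\varepsilon\ge\frac12\rho^{n-|Z|}$. A shortest path from $z$ to $Q\setminus Z$ gives $\varepsilon'\ge\frac12\rho^{|Z|}$ in the same way. Therefore $\varepsilon\ge\frac12\rho^{\lfloor n/2\rfloor}$. From any initial state, the expected number of visits to $q$ before time $\sigma_z$ is at most $1/\varepsilon$. Summing over $q$ yields $\EE_p\,\sigma_z\le H$ for every $p$.

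\textbf{Averaging.}
Let $g(q)=1-w(B)$ for $q\in B$ and $g(q)=-w(B)$ otherwise, and let $h(p)=\EE_p\sum_{t<\sigma_z}g(X_t)$. Then $|h|\le H$, and $h-Ph=g$ at every state other than $z$. Both $h-Ph$ and $g$ have mean zero under $w$, so the equation also holds at $z$. Hence $\sum_{t<\Delta}P^tg=h-P^\Delta h$ is at most $2H$ in absolute value. Dividing by $\Delta$ proves the claim.
\end{proof}

\section{Stabilization Time}

\subsection{Upper bound}

The \emph{stabilization time} of $\mu$ is $T=T_{r_*}$, the first time at which the image of $F_t$ is as small as any word can make it. If $r_*=1$, it is the time at which all states have merged. The following theorem is our main result. We prove it in \Cref{sec:proof}.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $n\ge2$ and $0<\rho\le\frac12$, every $\rho$-granular distribution on the maps of an $n$-element set satisfies
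$$\EE\,T\le C\rho^{-(n-1)} .$$
\end{theorem}

By Markov's inequality and~\eqref{eq:repeat}, the theorem also gives an exponential tail:
\begin{equation}\label{eq:tail}
  \PP(T>t)\le2^{-\lfloor t/t_*\rfloor},\qquad\text{where } t_*=\lceil2C\rho^{-(n-1)}\rceil .
\end{equation}

\subsection{Lower bound}

The lock from the introduction matches \Cref{thm:main} for all values of the parameters.

\begin{proposition}\label{prop:lower}
For all $n\ge2$ and $0<\rho\le\frac12$, there is an irreducible $\rho$-granular distribution with two letters such that $r_*=1$ and $\EE\,T=\sum_{i=1}^{n-1}\rho^{-i}$.
\end{proposition}

\begin{proof}
Let $Q=\{1,\dots,n\}$. Define $qa=\min\{q+1,n\}$, and define $qb=n$ for $q<n$ and $nb=1$, as in \Cref{fig:lock}. Give $a$ probability $\rho$ and $b$ probability $1-\rho$. For $q<n$, the letter $b$ maps the pair $\{q,n\}$ to $\{1,n\}$, and $a$ maps it to $\{q+1,n\}$. So the states $1$ and $n$ merge only after $n-1$ consecutive letters $a$. Conversely, $a^{n-1}$ has rank $1$. Hence $T$ is the waiting time for $n-1$ consecutive successes of probability $\rho$, which has the stated mean.
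\end{proof}

\begin{figure}[h]
\centering
\begin{tikzpicture}[x=1.7cm,y=1cm,every node/.style={font=\small},
  st/.style={circle,draw,minimum size=9mm,inner sep=0pt}]
\node[st] (1) at (0,0) {$1$};
\node[st] (2) at (1,0) {$2$};
\node (d) at (2,0) {$\cdots$};
\node[st] (m) at (3,0) {$n-1$};
\node[st] (n) at (4.3,0) {$n$};
\draw[->] (1) -- node[above] {$a$} (2);
\draw[->] (2) -- node[above] {$a$} (d);
\draw[->] (d) -- node[above] {$a$} (m);
\draw[->] (m) -- node[above] {$a,b$} (n);
\draw[->] (n) to[loop right] node {$a$} (n);
\draw[->] (1) to[bend right=34] node[below] {$b$} (n);
\draw[->] (2) to[bend right=24] node[below] {$b$} (n);
\draw[->] (n) to[bend right=28] node[above] {$b$} (1);
\end{tikzpicture}
\caption{The automaton of \Cref{prop:lower}. A word resets it iff it contains $a^{n-1}$.}
\label{fig:lock}
\end{figure}

\subsection{Couplings of pairs}

Granularity is a condition on pairs of states. \Cref{thm:main} nevertheless depends on the fact that one map moves all states together. For a Markovian coupling of just two copies of a chain, the quadratic exponent does occur.

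\begin{example}
Take two disjoint directed cycles of lengths $m\ge2$ and $m+1$, with origins $o$ and $o'$, so that $n=2m+1$. The chain advances along its cycle with probability $\frac12$, and jumps to each of $o$ and $o'$ with probability $\frac14$. Couple two copies in distinct states so that they advance together or jump together. When they jump, they go to different origins, with one exception: if they occupy the predecessors of $o$ and $o'$, they jump to the same origin.

All positive transition probabilities of this coupling are at least $\frac14$, and the copies meet almost surely. From $(o,o')$, however, the exceptional pair is reached only by $m(m+1)-1$ consecutive advances. The expected meeting time is therefore at least $2^{(n^2-5)/4}$.
\end{example}

\section{Applications}

\subsection{Automata under random input}

A complete deterministic automaton with state set $Q$ assigns a map $Q\to Q$ to each of its $k\ge2$ input symbols. A uniformly random symbol induces a $\frac1k$-granular distribution, and the automaton is synchronizing iff $r_*=1$.

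\begin{corollary}\label{cor:automata}
Among synchronizing automata with $n\ge2$ states and $k\ge2$ symbols, the largest expected number of uniformly random symbols read until reset lies between $k^{n-1}$ and $Ck^{n-1}$. The lower bound is attained by a strongly connected automaton.
\end{corollary}

\begin{proof}
Apply \Cref{thm:main} with $\rho=\frac1k$. For the lower bound, take the automaton of \Cref{prop:lower} with $k-1$ copies of $b$.
\end{proof}

The products $f_1\cdots f_t$ and $f_t\cdots f_1$ have the same distribution. So, when $r_*=1$, \Cref{thm:main} also bounds how far back in time coupling from the past~\cite{ProppWilson} has to look, in expectation, before it can return a sample.

\subsection{Universal reset words}

Ito and Duske~\cite{ItoDuske} showed that, for a fixed alphabet, a single word resets all synchronizing automata with $n$ states. The published upper bounds that we know for the length of such a word have an exponent that is at least quadratic in $n$, whereas the lower bound has a linear exponent~\cite{AnanichevVolkov,MPV}. \Cref{thm:main} determines this length up to a factor $O(kn\log n)$.

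\begin{corollary}\label{cor:universal}
For all $n,k\ge2$, there is a word of length $O(k^nn\log n)$ over $k$ symbols that has the least possible rank in every automaton with $n$ states. A word that resets all synchronizing automata with $n$ states has length at least $k^{n-1}$.
\end{corollary}

\begin{proof}
There are $n^{kn}$ automata on $Q$. Let $j=\lfloor kn\log_2n\rfloor+1$. By~\eqref{eq:tail}, a uniformly random word of length $jt_*$ fails for a given automaton with probability at most $2^{-j}<n^{-kn}$. So some word of this length works for all of them.

The lower bound is the known one. For every word $u$ of length $n-1$, the string-matching automaton of $u$ has $n$ states, and its reset words are the words that contain $u$. A universal reset word therefore has $k^{n-1}$ distinct factors of length $n-1$.
\end{proof}

\subsection{Stochastic environment}

Let $A_1,A_2,\dots$ be independent and identically distributed stochastic $n\times n$ matrices, drawn from a finite set. Conditioned on this infinite sequence, the products $A_1\cdots A_t$ describe a Markov chain in a fixed environment. They also describe a consensus protocol on a randomly switching network~\cite{TSJ}. Let $\delta(A)$ be the largest total variation distance between two rows of $A$. Consensus means that $\delta(A_1\cdots A_t)$ tends to $0$.

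\begin{corollary}\label{cor:consensus}
Suppose that every matrix is drawn with probability at least $\pi$ and has all its positive entries at least $a$. Suppose also that, for all states $p$ and $q$, rows $p$ and $q$ of some product of the matrices have a common positive entry. Then, with $\rho=\min\{\frac12,\pi a^2\}$ and $t_*$ as in~\eqref{eq:tail},
$$\EE\,\delta(A_1\cdots A_t)\le2^{-\lfloor t/t_*\rfloor}.$$
\end{corollary}

\begin{proof}
Given $A_t$, let $f_t$ send each state $q$ to a state sampled from row $q$ of $A_t$, independently for different $q$ and $t$. The distribution of $f_t$ is $\rho$-granular. By the assumption on the rows, any two states have paths that meet under the same sequence of matrices. Up to their first meeting, these paths are realized by a word. Thus every pair of states is merged by some word, and $r_*=1$.

Conditioned on the sequence $(A_i)$, the state $qF_t$ is distributed as row $q$ of $A_1\cdots A_t$. The coupling inequality gives $\delta(A_1\cdots A_t)\le\PP(T>t\mid(A_i))$. Now take expectations and apply~\eqref{eq:tail}.
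\end{proof}

The assumption on the rows is clearly necessary for consensus. So whenever such a protocol converges, it does so in time single exponential in $n$.

\subsection{Related work}

The closest earlier work is that of Gusev~\cite{Gusev}. Besides the exponential lower bound, he proved that random letters merge any pair of states of \v{C}ern\'y's automata in cubic expected time. The automata with the longest known shortest reset words are thus far from extremal under random input. A different line of work chooses the \emph{automaton} at random and asks for a short reset word~\cite{Nicaud,ChapuyPerarnau}. In our setting, the automaton is arbitrary and only the input is random.

Ascending chains of subspaces are a standard source of short words, for example in the equivalence test for probabilistic automata~\cite{Tzeng}. Pin~\cite{Pin} used them to lower the rank of a word $u$ by passing to $uxu$ with a short word $x$. \Cref{lem:linear} is a probabilistic version of this idea. Szyku{\l}a~\cite{Szykula} points out that starting such a chain from many subsets at once shortens the resulting word. Our effective dimension exploits the same effect for a random family of subsets.

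Weighting states by the stationary distribution goes back to Friedman~\cite{Friedman}, who showed that the classes of a word of minimal rank have equal weights. Kari~\cite{Kari}, Steinberg~\cite{Steinberg}, and Berlinkov and Szyku{\l}a~\cite{BS} combine weights with linear algebra to bound the length of reset words. These arguments enlarge a set by a small amount at a time, using a prescribed word for each step. A random input does not supply these words one after another, which is the difficulty that \Cref{sec:weight} addresses.

\section{Linear Step}\label{sec:linear}

In this section, we show how to lower the rank by one. We begin with the quantity that measures the cost of doing so.

\subsection{Effective dimension}

Intuitively, the effective dimension counts how many linearly independent classes the map $F_t$ typically chooses from.

\begin{definition}\label{def:edim}
The \emph{effective dimension} $\edim(t)$ is the least integer $D\ge1$ for which there is a subspace $W\subseteq\RR^Q$ with
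$$\dim W\le D\qquad\text{and}\qquad\PP\bigl(K(F_t)\subseteq W\bigr)\ge\frac{D}{D+1}.$$
\end{definition}

The choice $W=\RR^Q$ shows that $\edim(t)\le n$. Since $K(F_{t+1})\subseteq K(F_t)$, the effective dimension is non-increasing in $t$. Since $\dim K(F_t)=\rk F_t$, \eqref{eq:repeat} gives
\begin{equation}\label{eq:edimrank}
  \tau(\edim(t))\le2t .
\end{equation}

\begin{note}
The threshold in \Cref{def:edim} grows with $D$. This separates the probability of $W$ from that of every subspace of dimension less than $D$ by at least $\frac1{D(D+1)}$.
\end{note}

\subsection{Merging two states}

The effective dimension $D$ has two effects. It limits the number of words that have to be tried to $D+1$, and it limits their length to $n-D+1$.

\begin{lemma}\label{lem:linear}
Let $L\ge0$, $N$ and $r$ be integers with $r_*<r\le N\le n$, and let $D=\edim(L)$. Suppose that $2\le D\le N$ and
$$\PP(\rk F_L>r)\le\frac1{2N(N+1)}.$$
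Then $\tau(r-1)\le\tau(r)+2N^5\bigl(2\rho^{-(n-D+1)}+L\bigr)$.
\end{lemma}

\begin{proof}
Put $m=n-D+1$. Call two states $p,q$ \emph{close} if
$$\PP(pF_L=qF_L)\ge\frac1{2N^5}.$$
In particular, every state is close to itself. We first prove the following claim.
\begin{quote}
Every set $I$ of $r$ states contains distinct states $p,q$ such that $px$ and $qx$ are close for some word $x$ with $|x|\le m$.
\end{quote}
Fix $I$, and call a map $e$ \emph{harmless} if $\rk e\le r$ and $xe$ is injective on $I$ for every word $x$ with $|x|\le m$.

\textbf{The chain of subspaces.}
For a word $x$, let $v_x=\one_IM_x-\one_I$, and let $V_j=\spn\{v_x\mid|x|\le j\}$. Then $V_0=\{0\}$. For a letter $g$, we have $v_{xg}=v_xM_g+v_g$. Hence
$$V_{j+1}=V_1+\sum_gV_jM_g ,$$
where $g$ ranges over the letters. Consequently, the chain $V_0\subseteq V_1\subseteq\cdots$ is constant from the first index $j$ with $V_j=V_{j+1}$.

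\textbf{Harmless maps are not too likely.}
Let $e$ be harmless. By~\eqref{eq:transversal}, $\one_IM_xM_e=\one_{Qe}$ whenever $|x|\le m$. Thus $V_mM_e=\{0\}$, which means that $K(e)$ lies in the annihilator $V_m^\perp$.

Let $y$ be a word of rank $r_*<r$. Then $ye$ is not injective on $I$, so $\one_IM_yM_e\ne\one_{Qe}=\one_IM_e$. Hence $v_y\notin V_m$. The chain is therefore strictly increasing up to index $m$, and $\dim V_m^\perp\le n-m=D-1$. By the minimality of $D$,
$$\PP(F_L\text{ is harmless})<\frac{D-1}{D}.$$
If there is no harmless map, this inequality is trivial.

\textbf{A short list of words.}
Let $W$ be a subspace that witnesses $\edim(L)=D$. Let $E$ be the event that $K(F_L)\subseteq W$, that $\rk F_L\le r$, and that $F_L$ is not harmless. Then
$$\PP(E)\ge\frac D{D+1}-\frac1{2N(N+1)}-\frac{D-1}D\ge\frac1{2N(N+1)} .$$
View each $v_x$ as a linear functional on $W$. Since $\dim W\le D$, there are words $x_1,\dots,x_d$ of length at most $m$, with $d\le D$, whose functionals span those of all words of length at most $m$. Let $x_0$ be the empty word. This list depends on $I$ and $W$, but not on $F_L$.

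Suppose that $E$ occurs and that $x_iF_L$ is injective on $I$ for all $0\le i\le d$. By~\eqref{eq:transversal}, $v_{x_i}M_{F_L}=0$ for all $i$. The columns of $M_{F_L}$ lie in $W$, so $v_xM_{F_L}=0$ for every $x$ with $|x|\le m$. Then $\one_IM_xM_{F_L}=\one_IM_{F_L}$ is a $0/1$ vector for all these $x$. This makes $F_L$ harmless, a contradiction.

So on $E$ there are an index $i$ and distinct $p,q\in I$ with $px_iF_L=qx_iF_L$. There are at most $(N+1)\binom N2$ choices of $i$ and $\{p,q\}$. For one of them, this equality has probability at least
$$\frac1{2N(N+1)}\cdot\frac2{(N+1)N(N-1)}\ge\frac1{2N^5},$$
which proves the claim.

\textbf{Waiting for the merge.}
Start from any set $I$ of $r$ states. If $|IF_t|<r$, let $Y_t=0$. Otherwise, let $Y_t$ be the least length of a word that maps two distinct states of $IF_t$ to close states. By the claim, $Y_t\le m$. Suppose that $Y_t>0$, and fix a pair and a word that attain the minimum. By granularity, with conditional probability at least $\rho$, the map $f_{t+1}$ acts on this pair like the first letter of the word. In that case $Y_{t+1}<Y_t$.

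By \Cref{lem:ladder}, $Y_t$ reaches $0$ within expected time $2\rho^{-m}$. At that time, the current set either has fewer than $r$ states or contains two distinct close states. After $L$ further steps, it has fewer than $r$ states with conditional probability at least $1/(2N^5)$. If this attempt fails, we repeat it from the current set. The expected number of attempts is at most $2N^5$, and each has conditional expected duration at most $2\rho^{-m}+L$. Applying this to the image of $F_{T_r}$, unless that image is already smaller than $r$, proves the lemma.
\end{proof}

\section{Weight Step}\label{sec:weight}

\Cref{lem:linear} multiplies the time by a polynomial in $N$ in order to lower the rank by one. Using it $N$ times would be too expensive. In this section, we show that $O(\log^2N)$ such multiplications suffice, and we then remove the remaining loss by halving the effective dimension.

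Intuitively, a class of weight noticeably above $1/m$ soon forces the rank below $m$. So if the rank falls slowly, almost all classes must have almost the same weight. A few further merges then join two of these classes, and the resulting heavy class makes the rank drop by a constant factor.

\subsection{Heavy classes}

\begin{lemma}\label{lem:heavy}
Let $\mu$ be irreducible, and let $L\ge0$ and $2\le m\le N\le n$ be integers. Suppose that, with probability at least $\frac14$, the map $F_L$ has a class of weight at least $(1+\frac1N)/m$. Then
$$\tau(m-1)\le\tau(N)+8N^3(5N^2H+L).$$
\end{lemma}

\begin{proof}
Let $\Delta=\lceil4N^2H\rceil\le5N^2H$, and let $U$ be as in \Cref{lem:mixing}. We cut the input at time $U$. The future block $e=f_{U+1}\cdots f_{U+L}$ has the distribution of $F_L$ and is independent of $F_U$.

Condition on a value of $e$ that has a class $B$ with $w(B)\ge(1+\frac1N)/m$. Fix a set $I$ of $m$ states, and let $Z$ be the number of $p\in I$ with $pF_U\in B$. By \Cref{lem:mixing},
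$$\EE\,Z\ge m\,w(B)-\frac m{2N^2}\ge1+\frac1{2N}.$$
Since $Z\le m$, we also have $\EE\,Z\le1+(m-1)\,\PP(Z\ge2)$. Thus $\PP(Z\ge2)\ge1/(2N^2)$. If $Z\ge2$, then $F_Ue$ merges two states of $I$.

Removing the conditioning, every set of at least $m$ states shrinks within $\Delta+L$ steps with probability at least $1/(8N^2)$. After time $T_N$, the image has to shrink at most $N$ times to have fewer than $m$ states. Each of these takes expected time at most $8N^2(\Delta+L)$.
\end{proof}

\subsection{Halving the effective dimension}

For an integer $N\ge2$, define
$$\Lambda=16N^7,\qquad\kappa=\lfloor\log_{5/4}N\rfloor+3,\qquad J=\kappa\,\bigl(\lfloor\log_{4/3}N\rfloor+1\bigr),\qquad\Phi(N)=3\Lambda^J .$$
Then $\log\Phi(N)=O(\log^3N)$, and $\Phi(N)$ depends on neither $n$ nor $\rho$.

\begin{lemma}\label{lem:halving}
Let $\mu$ be irreducible, and let $2\le N\le n$ and $t\ge0$ be integers with $\edim(t)\le N$. Put
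$$R=t+H+\rho^{-(n-\lfloor N/2\rfloor)}.$$
Then there is an integer $t'$ with $t\le t'\le\Phi(N)R$ such that $\edim(t')\le\lfloor N/2\rfloor$ or $\tau(r_*)\le t'$.
\end{lemma}

\begin{proof}
For $0\le j\le J$, define
$$L_j=2\Lambda^jR,\qquad r_j=\min\{r\ge1\mid\tau(r)\le L_j\}.$$
By~\eqref{eq:edimrank}, $\tau(N)\le2t\le L_0$. Hence $N\ge r_0\ge r_1\ge\dots\ge r_J\ge r_*$. Let $t'=\lceil L_J\rceil$, and assume that $\edim(t')>\lfloor N/2\rfloor$. It suffices to show $r_J=r_*$. Suppose, for a contradiction, that $r_J>r_*$.

\textbf{Every scale lowers the rank.}
Let $j<J$ and $L=\lceil2N(N+1)L_j\rceil$. Then $t\le L\le4N^2L_j\le t'$. So $D=\edim(L)$ satisfies $\lfloor N/2\rfloor<D\le N$. In particular, $D\ge2$ and $\rho^{-(n-D+1)}\le R$. By Markov's inequality, $\PP(\rk F_L>r_j)\le1/(2N(N+1))$. \Cref{lem:linear} yields
$$\tau(r_j-1)\le L_j+2N^5(L_j+4N^2L_j)\le L_{j+1}.$$
Therefore $d_j:=r_j-r_{j+1}\ge1$ for all $j<J$.

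\textbf{Typical classes.}
For $j<J$, let $s_j=\lceil8L_j\rceil\le9L_j$ and $\beta_j=(1+\frac1N)/r_{j+1}$. Let $G_j$ be the event that $F_{s_j}$ has at most $r_j$ classes and that all of them have weight less than $\beta_j$.

By Markov's inequality, the first condition fails with probability at most $\frac18$. If the second failed with probability at least $\frac14$, then \Cref{lem:heavy} with $m=r_{j+1}\ge2$ would give
$$\tau(r_{j+1}-1)\le L_j+8N^3(5N^2L_j+9L_j)\le L_{j+1},$$
contrary to the definition of $r_{j+1}$. Hence $\PP(G_j)>\frac58$.

\textbf{Slow progress forces a jump.}
We claim that, for $j<l<J$,
\begin{equation}\label{eq:jump}
  r_l<r_{j+1}-4d_j\quad\Longrightarrow\quad r_{l+1}<\tfrac34\,r_{j+1}.
\end{equation}
The events $G_j$ and $G_l$ each have probability above $\frac12$, so we can fix an input sequence in $G_j\cap G_l$. Call a class of $F_{s_j}$ \emph{large} if its weight is at least $\frac23\beta_j$, and let $h$ be the number of large classes. The weights of all classes sum to $1$, so
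$$1\le h\beta_j+(r_j-h)\tfrac23\beta_j,\qquad\text{that is,}\qquad h\ge\frac3{\beta_j}-2r_j .$$
Since $r_{j+1}\le N$, we have $1/\beta_j=r_{j+1}-\frac{r_{j+1}}{N+1}>r_{j+1}-1$. As $h$ is an integer and $d_j\ge1$,
$$h\ge3r_{j+1}-2r_j-2=r_{j+1}-2d_j-2\ge r_{j+1}-4d_j .$$
Under the hypothesis of~\eqref{eq:jump}, the map $F_{s_l}$ thus has fewer than $h$ classes. They are unions of classes of $F_{s_j}$, so one of them contains two large classes. Its weight is at least $\frac43\beta_j$ and less than $\beta_l$. The inequality $\frac43\beta_j<\beta_l$ is the conclusion of~\eqref{eq:jump}.

\textbf{Counting the scales.}
We show that $r_{i+\kappa}<\frac34r_i$ whenever $i+\kappa\le J$. Suppose not, and let $l=i+\kappa-1$. For $i\le j<l$, we then have $r_{l+1}\ge\frac34r_i\ge\frac34r_{j+1}$. So~\eqref{eq:jump} implies $r_{j+1}-r_l\le4d_j$. In terms of $u_j=r_j-r_l$, this reads $u_{j+1}\le4(u_j-u_{j+1})$, or $u_{j+1}\le\frac45u_j$. Hence
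$$1\le d_{l-1}=u_{l-1}\le\bigl(\tfrac45\bigr)^{\kappa-2}u_i\le\bigl(\tfrac45\bigr)^{\kappa-2}N<1,$$
which is impossible.

Applying this to $J/\kappa$ consecutive blocks of scales gives $r_J<(\frac34)^{J/\kappa}N<1$. This is the desired contradiction.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

The factor $\Phi(N)$ is quasi-polynomial in $N$. The term $\rho^{-(n-\lfloor N/2\rfloor)}$ in \Cref{lem:halving} is smaller than $\rho^{-(n-1)}$ by a factor that is exponential in $N$. The saving outweighs the loss, and the contributions of all values of $N$ form a convergent series.

\begin{proof}[Proof of \Cref{thm:main}]
\textbf{Irreducible distributions.}
Let $N_0=n$ and $N_{i+1}=\lfloor N_i/2\rfloor$, and let $s$ be the first index with $N_s=1$. Define $b_0=0$ and, for $i<s$,
$$b_{i+1}=\Phi(N_i)\bigl(b_i+H+\rho^{-(n-\lfloor N_i/2\rfloor)}\bigr).$$
We have $\edim(0)\le N_0$. By induction on $i$, \Cref{lem:halving} shows that $\tau(r_*)\le b_i$ or that there is an integer $t\le b_i$ with $\edim(t)\le N_i$. For $i=s$, the second alternative implies $r_*=1$ and $\tau(1)\le2b_s$ by~\eqref{eq:edimrank}. In both cases, $\EE\,T\le2b_s$.

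Since $\log\Phi(N)=O(\log^3N)$, there is an absolute constant $c$ such that
$$\Phi(N_i)\Phi(N_{i+1})\cdots\Phi(N_{s-1})\le\Psi(N_i),\qquad\text{where }\Psi(N)=2^{c(\log_2N)^4}.$$
Unrolling the recursion and using $\rho\le\frac12$ and $s\le n$, we obtain
\begin{align*}
  \rho^{n-1}b_s
  &\le\sum_{i<s}\Psi(N_i)\Bigl(\rho^{\lfloor N_i/2\rfloor-1}+2n\,\rho^{\,n-1-\lfloor n/2\rfloor}\Bigr)\\
  &\le\sum_{N\ge2}\Psi(N)\,2^{1-\lfloor N/2\rfloor}\ +\ 2n^2\,\Psi(n)\,2^{1-\lceil n/2\rceil}.
\end{align*}
The series converges, and the last term is bounded in $n$. Hence there is an absolute constant $C_0$ with $\EE\,T\le C_0\rho^{-(n-1)}$ for every irreducible $\mu$.

\textbf{Transient states.}
Now let $\mu$ be arbitrary. Let $Q_1,\dots,Q_\ell$ be the closed communicating components of the one-point chain, and let $Q'$ be their union. Every letter maps each $Q_i$ into itself. So the size of $I_t=QF_t\setminus Q'$ is non-increasing.

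While $|I_t|=k\ge1$, a shortest path from $I_t$ to $Q'$ has at most $n-k$ edges, because its inner states are distinct and lie outside $I_t\cup Q'$. With conditional probability at least $\rho$, the next map moves the first state of this path to the second. Then either $|I_t|$ decreases or the distance from $I_t$ to $Q'$ decreases. By \Cref{lem:ladder}, the size stays equal to $k$ for an expected time of at most $2\rho^{-(n-k)}$. Summing over $k$, the set $I_t$ becomes empty within expected time $4\rho^{-(n-1)}$.

\textbf{Closed components.}
The restriction of $\mu$ to $Q_i$ is irreducible and $\rho$-granular. Let $r_*^{(i)}$ be its least rank. Every word has rank at least $\sum_ir_*^{(i)}$ on $Q$. Once $I_t$ is empty, we wait until the product of the subsequent maps has rank $r_*^{(i)}$ on $Q_i$ for every $i$. At that time, the whole product has rank at most $\sum_ir_*^{(i)}$, and therefore rank $r_*$. Components with a single state need no time. By the irreducible case, the expected waiting time is at most
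$$C_0\sum_{i=1}^{\ell}\rho^{-(|Q_i|-1)}\le C_0\rho^{-(n-1)}.$$
The last inequality follows by induction on $\ell$ from $x^{a-1}+x^{b-1}\le x^{a+b-1}$, which holds for $x\ge2$ and $a,b\ge1$. The theorem follows with $C=C_0+4$.
\end{proof}

\section{Conclusion}

We have shown that uniformly random letters reset every synchronizing automaton with $n$ states and $k$ letters in expected time $O(k^{n-1})$, and that a simple combination lock attains this order. The same bound, with $k$ replaced by $1/\rho$, holds for the time at which any $\rho$-granular sequence of random maps reaches its least rank. It yields universal reset words of nearly optimal length and a single-exponential bound for randomized consensus.

The constant that our proof produces is very large, and we have not tried to optimize it. We do not know whether the lock of \Cref{prop:lower} is exactly extremal. The result concerns random inputs only, and it gives no new bound on the length of shortest reset words.

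\end{document}
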